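# Relations between polynomials of arbitrary degree in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Zieve determined when two polynomials satisfy a relation under composition, assuming that the characteristic divides neither degree. We give necessary and sufficient conditions for all degrees. When both degrees are powers of the characteristic, our criterion reduces the problem to additive polynomials. We also prove that, over any field, a finitely generated semigroup of nonconstant polynomials either has polynomial growth or contains a free semigroup of rank two.

## 1. Introduction

Throughout, $K$ is an algebraically closed field of characteristic $p>0$. A pair $(F,G)$ in a semigroup is *free* if distinct words in $F,G$ give distinct elements. We write $\langle F,G\rangle$ for the semigroup they generate, $F^{\circ r}$ for an iterate, and $\operatorname{lc}$ for a leading coefficient. The Chebyshev polynomial $T_m$ is defined by $T_m(x+1/x)=x^m+x^{-m}$. Pairs of polynomials are conjugated simultaneously, by polynomials of degree one.

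### Previous results

Let $F,G\in K[X]$ have degrees $m,n\ge2$ with $p\nmid mn$. Jiang and Zieve [JZ, Theorems 1.3 and 1.4] proved that the following are equivalent:

- $(F,G)$ is not free.
- $F^{\circ r}\circ G$ commutes with $F^{\circ r}$ for some $r\geq 1$.
- $(F,G)$ is conjugate to $(X^m,\gamma X^n)$ with $\gamma$ a root of unity, to $(\pm T_m,\pm T_n)$, or to $(\alpha H^{\circ i},\beta H^{\circ j})$ with $H\in X^kK[X^s]$ and $\alpha^s=\beta^s=1$.

They proved an analogue for power series, and asked for versions of their results when $p\mid mn$ [JZ, Remark 3.5].

Bell, Huang, Peng and Tucker [BHPT] proved a Tits alternative: a finitely generated semigroup of complex rational functions has polynomial growth or contains a free pair. In characteristic $p$ they proved it for polynomials of degrees prime to $p$ (Theorem 1.4 of the arXiv version).

Two later sufficient conditions for freeness allow arbitrary degrees. Beaumont [B, Theorem 1.1] proved that $(F,G)$ is free if $F$ and $G$ have different sets of preperiodic points. Hindes [H] proved freeness for series in $X^2K[[X]]$ with multiplicatively independent leading coefficients; see [S] for further criteria using leading terms. Neither Beaumont's condition nor Hindes's can hold over $\overline{\mathbb F}_p$, where every point is preperiodic and every nonzero element is a root of unity.

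### New results

A polynomial of degree $d\ge2$ has

- *type M* if $d$ is not a power of $p$;
- *type I* if $d$ is a power of $p$ and the polynomial has the form $\alpha X^d+\beta$;
- *type A* otherwise.

An ordinary Böttcher coordinate need not exist when $p\mid d$, so we construct two substitutes.

If $F$ has type M and degree $m$, there is a unique monic series $\varphi_F$ of degree one, with exponents in $\mathbb Z[1/p]$, such that $\varphi_F\circ F=\operatorname{lc}(F)\varphi_F^m$ (Section 4).

If $F$ has type A, formula (3) below gives a positive rational number $\rho(F)$, which we write as $a/N$ in lowest terms. Choose a root $\tilde F=F(x^N)^{1/N}\in K((1/x))$. Section 5 constructs an additive polynomial $A_{\tilde F}$ and a formal sum $\ell_{\tilde F}$ such that $\ell_{\tilde F}\circ\tilde F=A_{\tilde F}(\ell_{\tilde F})$ modulo constants.

Each absolute value on $K$ also gives a Green function $g_F=\lim_k m^{-k}\log^+|F^{\circ k}|$.

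**Theorem 1.** *Let $F,G\in K[X]$ have degrees $m,n\ge2$.*

1. *If both have type M, the following are equivalent:*
   - (a) *$(F,G)$ is not free;*
   - (b) *the number of elements of $\langle F,G\rangle$ of degree $d$ is bounded independently of $d$;*
   - (c) *$F^{\circ r}\circ G$ commutes with $F^{\circ r}$ for some $r\ge1$;*
   - (d) *after conjugating so that $F$ is monic, $\varphi_F=\varphi_G$ and $\operatorname{lc}(G)$ is a root of unity.*
2. *If one has type M and the other has type A, then $(F,G)$ is free.*
3. *If $G$ has type I, then $(F,G)$ is not free if and only if, after conjugation, $G=X^n$ and $F\in\overline{\mathbb F}_p[X]$.*
4. *If both have type A, then $(F,G)$ is not free if and only if all of the following hold: $g_F=g_G$ for every absolute value, $\rho(F)=\rho(G)$, $\ell_{\tilde F}=\ell_{\tilde G}$, and $(A_{\tilde F},A_{\tilde G})$ is not free. In that case $\langle\tilde F,\tilde G\rangle$ maps with fibres of bounded size onto both $\langle F,G\rangle$ and $\langle A_{\tilde F},A_{\tilde G}\rangle$.*

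Part 3 follows quickly from Beaumont's theorem. Parts 2 and 4, and part 1 for $p\mid mn$, are new.

Thus, unless both degrees are powers of $p$, any relation implies relation (c) for $(F,G)$ or for $(G,F)$. Section 8 shows that this can fail when both degrees are powers of $p$. Part 4 is a reduction: we do not classify the non-free pairs of additive polynomials.

When one degree is prime to $p$, we extend the explicit list of Jiang and Zieve.

**Theorem 2.** *Let $F,G\in K[X]$ have degrees $m,n\geq2$, with $p\nmid m$ and $p\mid n$. Then $(F,G)$ is not free if and only if, after conjugation, one of the following holds:*

- (i) *$F=X^m$ and $G=\gamma X^n$, with $\gamma$ a root of unity;*
- (ii) *$F=\pm T_m$ and $G=\pm T_n$;*
- (iii) *$F,G\in\mathbb F_q[X]$ for some $q$, and $G^{\circ j}(X)=\zeta F^{\circ i}(X^q)$, where $i\ge0$, $j\ge1$, and $\zeta\in\mathbb F_q^*$ satisfies $F(\zeta X)=\zeta^mF(X)$.*

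**Theorem 3.** *Every finitely generated semigroup of nonconstant polynomials in $K[X]$ either has polynomial growth or contains a free pair.*

Polynomial growth means that words of length at most $k$ give $O(k^c)$ elements, for some $c$. Together with [BHPT], Theorem 3 gives the Tits alternative for polynomials over every field.

**Theorem 4.** *Let $F,G\in K[[X]]$ have orders $m,n\ge2$, with $p\nmid m$. If $n$ is a power of $p$, assume $G\notin K[[X^n]]$. Then $(F,G)$ is not free if and only if a series of order one conjugates it to $(X^m,\gamma X^n)$, with $\gamma$ a root of unity.*

The assumption on $G$ is needed, since $X^p$ commutes with $X^m+X^{m+1}$.

Our use of contractions follows the ping-pong method of [BHPT] and [B]. The function $\psi_U$ of Section 3 is a normalized form of the classical Hasse–Herbrand function.

## 2. Preliminaries and reduction to finite fields

Let $\mathcal L$ be the semigroup, under composition, of series in $K((1/x))$ of positive degree. It is right cancellative. So if $F,G\in\mathcal L$ have degree at least two and $(F,G)$ is not free, there is a relation
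$$W_1\circ F=W_2\circ G, \tag{1}$$
where $W_1,W_2$ are possibly empty words in $F,G$.

**Lemma 5.** *Let $F,G\in\mathcal L$ have degree at least two. Suppose $\langle F,G\rangle$ acts on an ultrametric space by maps $\Theta_U$, with $\Theta_{U\circ V}=\Theta_V\Theta_U$. If $\Theta_F,\Theta_G$ are strict contractions with distinct fixed points, then $(F,G)$ is free.*

*Proof.* Let $\delta$ be the distance between the fixed points. The closed ball of radius $\delta$ containing them is preserved by both maps. Its two images lie in the open balls of radius $\delta$ about the two fixed points, which are disjoint. This excludes (1). ∎

**Lemma 6.** *A semigroup homomorphism with fibres of bounded size sends free pairs to free pairs.*

*Proof.* Suppose distinct words $u,v$ have the same image. The $k+1$ words $u^iv^{k-i}$ are distinct and all have the same image. This is impossible for large $k$. ∎

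Call a set of polynomials *$c$-sparse* if, for each $e$, its differences of degree $e$ have at most $c$ different leading coefficients. This property is unchanged by conjugation by $\lambda X$.

**Lemma 7.** *A $c$-sparse set whose nonzero differences have at most $\sigma$ different degrees has at most $(c+1)^\sigma$ elements.*

*Proof.* Let $e$ be the largest of these degrees. The coefficient of $X^e$ takes at most $c+1$ values on the set. Partition by this coefficient and use induction on $\sigma$. ∎

We use the following result of Beaumont [B, Proposition 2.1]: two injective contractions of a complete metric space, with distinct fixed points and with ratios of sum at most one, form a free pair.

Fix an absolute value on $K$, and consider the functions $K\to\mathbb R$ at bounded distance from $\log^+|\cdot|$, with the supremum metric. For a polynomial $F$ of degree $m\geq2$, the map $g\mapsto (g\circ F)/m$ is an injective contraction of ratio $1/m$ with fixed point $g_F$. Hence **a non-free pair of polynomials of degree at least two satisfies $g_F=g_G$ for every absolute value.**

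**Proposition 8.** *Let $S$ be a finitely generated semigroup of nonconstant polynomials, containing a monic $F$ of degree $m\ge2$. Suppose that $g_F\circ U=(\deg U)g_F$ for every $U\in S$ and every absolute value.*

*Then the leading coefficients of the nonzero differences $U-V$, with $U,V\in S\cup\{0\}$, form a finite set. Moreover, for some $q$ there is an injective degree-preserving homomorphism $S\to(\mathbb F_q[X],\circ)$.*

*Proof.* Let $K_0$ be the field generated by the coefficients of the generators. We may assume it is infinite. It is then the function field of a normal projective variety $Z$ over $\mathbb F_p$. Each prime divisor $v$ of $Z$ gives an absolute value, which we extend to $K$.

Fix $v$, and let $R=R_v\ge1$ be the largest absolute value of a coefficient of $F$. We have $|F(y)|\le\max(|y|,R)^m$, with equality if $|y|>R$. Therefore
$$|y|\le R\iff g_F(y)\le\log R.$$

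Let $W=U-V\ne0$, and choose $k$ with $m^k\ge\deg U,\deg V$. Choose $b\in\overline{\mathbb F}_p$ such that $|F^{\circ k}(z)-b|\ge1$ for every root $z$ of $W$. This is possible because each root excludes at most one $b$.

If $F^{\circ k}(y)=b$, then $g_F(y)\le m^{-k}\log R$. Hence $|U(y)|,|V(y)|\le R$. Computing a resultant in two ways, with roots counted with multiplicity, gives
$$R^{m^k}\ge\prod_{F^{\circ k}(y)=b}|W(y)|=|\operatorname{lc}W|^{m^k}\prod_{W(z)=0}|F^{\circ k}(z)-b|\ge|\operatorname{lc}W|^{m^k}.$$
So $\operatorname{lc}W$ belongs to $C=\{c\in K_0:|c|_v\le R_v\text{ for all }v\}$. This is the Riemann–Roch space of a divisor on $Z$, hence a finite set.

Consider the $\mathbb F_p$-algebra generated by the coefficients of the generators of $S$, the nonzero elements of $C$, and the inverses of the latter. Its quotient by a maximal ideal is a finite field. No nonzero element of $C$ vanishes there, so reduction is injective on $S$ and preserves degrees. ∎

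## 3. Ramification at infinity

For $0\ne\mu\in\mathbb Z[1/p]$, write $\mu=\pi(\mu)\mu'$, where $\pi(\mu)\in p^{\mathbb Z}$ and $\mu'$ is an integer prime to $p$. Put
$$\lambda_\mu(t)=t\pi(\mu)-\mu=\pi(\mu)(t-\mu').$$
Distinct $\mu$ give distinct affine functions $\lambda_\mu$.

Let $\mathcal P$ be the field of series $h=\sum_{\mu\in\mathbb Z[1/p]}c_\mu x^\mu$ over $K$ having only finitely many exponents above any given bound. The degree of $h$ is its largest exponent. The field $\mathcal P$ is perfect, and complete for the valuation $-\deg$. For $U\in\mathcal L$, substitution $h\mapsto h\circ U$ is a continuous endomorphism of $\mathcal P$ that multiplies degrees by $\deg U$.

For $t>0$ define
$$w_t(h)=\min\{\lambda_\mu(t):\mu\ne0,\ c_\mu\ne0\},$$
with $w_t(h)=\infty$ for constant $h$. For $U\in\mathcal L$ of degree $d$, put
$$\psi_U(t)=1+\frac{w_t(U)}d=\min_\mu\frac{t\pi(\mu)+d-\mu}{d},$$
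where $\mu$ runs over the nonzero exponents of $U$. This function is continuous and strictly increasing, and $0<\psi_U(t)\le t/d'$.

To interpret $w_t$, let $z$ be transcendental over $K$. Enlarge $\mathcal P$ by allowing real exponents and coefficients in $\overline{K(z)}$. Suppose $\xi$ has leading term $\alpha x^d$, with $d>0$ and $\alpha\in K^*$, and $Y$ has leading term $\eta x^{-td}$. Since $(1+Y)^\mu=(1+Y^{\pi(\mu)})^{\mu'}$, every nonconstant $h\in\mathcal P$ satisfies
$$h(\xi(1+Y))-h(\xi)=Q(\eta)\,x^{-dw_t(h)}+\text{lower terms},\qquad Q(\eta)=\sum_{\lambda_\mu(t)=w_t(h)}c_\mu\mu'\alpha^\mu\eta^{\pi(\mu)}. \tag{2}$$
The exponents $\pi(\mu)$ in this finite sum are distinct. In particular, if $\eta$ is transcendental over $K$, so is $Q(\eta)$.

**Lemma 9.** *For $h\in\mathcal P$ and $U,V\in\mathcal L$,*
$$w_t(h\circ U)=(\deg U)\,w_{\psi_U(t)}(h),\qquad \psi_{U\circ V}=\psi_U\circ\psi_V.$$

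*Proof.* We may assume $h$ is nonconstant. Put $d=\deg U$ and $x_t=x(1+zx^{-t})$. By (2), $U(x_t)=U\cdot(1+Y)$, where $Y$ has degree $-d\psi_U(t)$ and transcendental leading coefficient.

Applying (2) to $h$ with $\xi=U$ shows that $h(U(x_t))-h(U)$ has degree $-dw_{\psi_U(t)}(h)$. Applying it to $h\circ U$ with $\xi=x$ shows that this degree is $-w_t(h\circ U)$. This proves the first formula, and the second follows from it. ∎

If $d=\deg U$ is not a power of $p$, put $\rho(U)=0$. If $d$ is a power of $p$, possibly $1$, put
$$\rho(U)=\min\left\{\frac{d-\mu}{d-\pi(\mu)}:\ \mu\text{ is an exponent of }U,\ d\nmid\mu\right\}, \tag{3}$$
with $\min\varnothing=\infty$. The formula for $\psi_U$ shows that
$$\psi_U(t)=t\ \text{ for }t\le\rho(U),\qquad \psi_U(t)<t\ \text{ for }t>\rho(U).$$
It follows that $\rho(U\circ V)=\min(\rho(U),\rho(V))$.

Polynomials of types M, A and I have, respectively, $\rho=0$, $0<\rho<\infty$ and $\rho=\infty$. In (3), numerator and denominator both have $p$-part $\pi(\mu)$. So a finite positive $\rho$ is a quotient of integers prime to $p$.

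**Proposition 10.** *If $F,G\in\mathcal L$ and $\rho(F)<\rho(G)<\infty$, then $(F,G)$ is free.*

*Proof.* Both degrees are at least two. Put $r=\rho(G)$. Since $\psi_F(r)<r$, there is $t_1>r$ with $\psi_F(t_1)\le r$.

Suppose (1) holds, and apply the corresponding functions $\psi$ to a number $t\le t_1$. Once $\psi_F$ has been applied, the value stays at most $r$, so all later copies of $\psi_G$ act trivially. Thus
$$\psi_F^{\circ i}(t)=\psi_F^{\circ j}\bigl(\psi_G^{\circ k}(t)\bigr)\qquad(0<t\le t_1),$$
for some fixed $i,k\ge1$ and $j\ge0$.

The $\psi_F$-orbit of $r$ is strictly decreasing, so taking $t=r$ gives $i=j$. Taking $t=t_1$ then gives $\psi_G^{\circ k}(t_1)=t_1$. This contradicts $t_1>r$. ∎

**Proof of Theorem 1, parts 2 and 3.** Part 2 is a case of Proposition 10.

For part 3, conjugate $G$ to $X^n$ by moving a fixed point to $0$ and scaling. If $F\in\overline{\mathbb F}_p[X]$, an iterate of $G$ commutes with $F$. Conversely, suppose the pair is not free. By [B, Theorem 1.1], $F$ has the same preperiodic points in $K$ as $G$, namely $\overline{\mathbb F}_p$. So $F$ maps $\overline{\mathbb F}_p$ into itself, and interpolation gives $F\in\overline{\mathbb F}_p[X]$. ∎

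## 4. Type M

Let $\mathcal E$ be the set of monic elements of $\mathcal P$ of degree one. Put $\nu(\varphi,\chi)=-\deg(\varphi/\chi-1)$. Then $1/\nu$ is a complete ultrametric on $\mathcal E$.

For $U\in\mathcal L$ of degree $d$, let $\Theta_U\varphi$ be the unique monic $d$-th root of $(\varphi\circ U)/\operatorname{lc}(U)$. It exists because $\mathcal P$ is complete and perfect. We have $\Theta_{U\circ V}=\Theta_V\Theta_U$.

Substituting $U$ multiplies $\nu$ by $d$, and taking $d$-th roots divides it by $\pi(d)$. Hence
$$\nu(\Theta_U\varphi,\Theta_U\chi)=d'\,\nu(\varphi,\chi).$$
If $d$ is not a power of $p$, then $\Theta_U$ is a contraction. We define $\varphi_U$ to be its fixed point. By Lemma 5, a non-free pair of such series has $\varphi_F=\varphi_G$.

**Lemma 11.** *Fix $\varphi\in\mathcal E$. The number of polynomials $U$ with leading term $\alpha X^d$ and $\Theta_U\varphi=\varphi$ is bounded independently of $\alpha$ and $d$.*

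*Proof.* Let $U\ne V$ be two such polynomials. Write $V=U(1+Y)$, where $Y$ has leading term $\eta x^{-sd}$. Since $V-U$ is a nonzero polynomial, $0<s\le1$. We have $\varphi\circ U=\varphi\circ V$, so (2), with $h=\varphi$ and $t=s$, gives $Q(\eta)=0$.

Every exponent $\mu$ of $\varphi$ contributing to $Q$ satisfies $\lambda_\mu(s)\le\lambda_1(s)\le0$. It therefore belongs to the finite set of positive exponents of $\varphi$. At least two exponents must contribute, so $s$ lies in a finite set depending only on $\varphi$.

For given $s$ and $\alpha$, the number of roots of $Q$ is bounded in terms of $\varphi$. Since $V-U$ has leading term $\alpha\eta X^{d(1-s)}$, Lemma 7 applies. ∎

**Proof of Theorem 1, part 1.** We may assume $F$ is monic. Put $S=\langle F,G\rangle$ and $\gamma=\operatorname{lc}(G)$.

*(a) ⇒ (d).* We have shown that $\varphi_F=\varphi_G$ and $g_F=g_G$. By Proposition 8, the numbers $\operatorname{lc}(F^{\circ k}\circ G)=\gamma^{m^k}$ form a finite set. So $\gamma$ is a root of unity.

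*(d) ⇒ (b).* Every $U\in S$ satisfies $\Theta_U\varphi_F=\varphi_F$, and its leading coefficient is a power of $\gamma$. Apply Lemma 11.

*(b) ⇒ (c).* Let $S_j$ be the set of elements of $S$ of degree $nm^j$. The maps $S_j\to S_{j+1}$, $U\mapsto U\circ F$, are injective. By (b), one of them is bijective. For that $j$, define $\sigma:S_j\to S_j$ by $F\circ U=\sigma(U)\circ F$.

As $S_j$ is finite, $\sigma^{2r}=\sigma^r$ for some $r\ge1$. Therefore
$$F^{\circ2r}\circ U=\sigma^r(U)\circ F^{\circ2r}=F^{\circ r}\circ U\circ F^{\circ r}.$$
Take $U=G\circ F^{\circ j}$ and cancel $F^{\circ j}$ on the right.

*(c) ⇒ (a)* is immediate. ∎

**Proof of Theorem 4.** Conjugation by $1/x$ places $F,G$ in $\mathcal L$, with $\rho(F)=0$ and $\rho(G)<\infty$. Suppose the pair is not free. Proposition 10 gives $\rho(G)=0$, and hence $\varphi_F=\varphi_G$.

Since $p\nmid m$, the map $\Theta_F$ preserves the closed set $\mathcal E\cap K((1/x))$. So $\varphi_F$ is an ordinary Laurent series of degree one. It is invertible under composition and conjugates both $F$ and $G$ to monomials. After scaling, these are $X^m$ and $\gamma X^n$.

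Both directions now follow from [JZ, Lemmas 3.2 and 3.3]: over any field, $(X^m,\gamma X^n)$ is free exactly when $\gamma$ is not a root of unity. ∎

## 5. Type A

### The associated additive polynomial

Fix a positive integer $a$ prime to $p$. Put $w=w_a$, and let $\mathcal L_a$ be the semigroup of $U\in\mathcal L$ with $\rho(U)\ge a$. For $U\in\mathcal L_a$ of degree $d$, Lemma 9 gives
$$w(h\circ U)=d\,w(h). \tag{4}$$

Since $w(x^a)=0$, the ordinary power $U^a$ has $w(U^a)=0$. Its monomials of weight zero have the form $x^{ap^j}$ with $j\ge0$. There is therefore a unique decomposition
$$U^a=A_U(x^a)+h_U,\qquad w(h_U)>0,$$
where $A_U$ is an additive polynomial. Its degree is $d$. Substituting $V\in\mathcal L_a$ and using uniqueness gives
$$A_{U\circ V}=A_U\circ A_V,\qquad h_{U\circ V}=A_U(h_V)+h_U\circ V. \tag{5}$$

For a nonzero additive polynomial $A$, let $\iota(A)$ be its smallest exponent.

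**Lemma 12.** *If $\rho(U)=a$, then $\iota(A_U)<d$.*

*Proof.* Otherwise $U^a=\alpha x^{ad}+h_U$. For $t$ slightly larger than $a$, we have $d(t-a)<w(h_U)\le w_t(h_U)$. Hence $w_t(U^a)=d(t-a)$. But Lemma 9 gives $w_t(U^a)=d(\psi_U(t)-a)<d(t-a)$. ∎

### The additive coordinate

Let $\mathcal H$ be the space of formal sums $\sum c_\mu x^\mu$, over nonzero $\mu\in\mathbb Z[1/p]$ with $\mu'<a$, in which only finitely many terms have $w(x^\mu)$ below any given bound. The exponents may be unbounded in both directions. Define $w$ on $\mathcal H$ by the same minimum as before. It is positive, and $1/w(h_1-h_2)$ is a complete ultrametric.

An element $h\in\mathcal P$ with $w(h)>0$ defines an element of $\mathcal H$ by dropping its constant term. Such elements are dense. Since $w(h)\ge-\deg h$, convergence of such elements in $\mathcal P$ implies convergence in $\mathcal H$. By (4), substitution of $U\in\mathcal L_a$ extends continuously to $\mathcal H$ and still satisfies (4).

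The termwise $p$-th power map is a bijection of $\mathcal H$. It multiplies $w$ by $p$ and commutes with substitution. So each nonzero additive polynomial $A$ acts on $\mathcal H$, commutes with substitution, and satisfies
$$w(A(h))=\iota(A)\,w(h).$$
This action is bijective. Indeed, $A=(X+B)\circ(\beta X^{\iota(A)})$, where $B$ is additive with no linear term, and a convergent geometric series inverts $X+B$.

For $U\in\mathcal L_a$, define a map of $\mathcal H$ by
$$\Theta_U(h)=A_U^{-1}(h_U+h\circ U).$$
By (5), $\Theta_{U\circ V}=\Theta_V\Theta_U$. Also
$$w(\Theta_Uh_1-\Theta_Uh_2)=\frac{d}{\iota(A_U)}\,w(h_1-h_2).$$
If $\rho(U)=a$, Lemma 12 shows that $\Theta_U$ is a contraction. With $h$ its fixed point, we define $\ell_U=x^a+h$. By Lemma 5, a non-free pair $(U,V)$ with $\rho(U)=\rho(V)=a$ has $\ell_U=\ell_V$.

### Lifts and bounded fibres

Fix a positive integer $N$ prime to $p$. A *lift* of a nonconstant polynomial $F$ is a series $\tilde F\in\mathcal L$ with $\tilde F^N=F(x^N)$. Each $F$ has exactly $N$ lifts, distinguished by their leading coefficients. Lifts form a semigroup, and $\tilde F\mapsto F$ is a degree-preserving homomorphism. Since $\psi_{x^N}(t)=t/N$, Lemma 9 gives
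$$\rho(\tilde F)=N\rho(F).$$

**Proposition 13.** *Let $S$ be a $c$-sparse set of nonconstant polynomials with $\rho\ge a/N$, and fix $h\in\mathcal H$. For an additive polynomial $A$, consider the lifts $U$ of elements of $S$ satisfying $A_U=A$ and $\Theta_Uh=h$. Their number is bounded independently of $A$.*

*Proof.* These lifts have degree $d=\deg A$ and satisfy $\operatorname{lc}(U)^a=\operatorname{lc}(A)$. At the cost of a factor $a$, we may fix their leading coefficient.

Let $U\ne V$ be two of them, and write $V=U(1+Y)$ with $\deg Y=-sd$. Then $V^N-U^N$ is a nonzero polynomial of degree $d(N-s)$. Thus $0<s\le N$, and the corresponding elements of $S$ differ by a polynomial of degree $d(1-s/N)$. By Lemma 7, it suffices to confine $s$ to a finite set independent of $A$.

*Case 1: $s\le a-\frac12$.* The series $V^a-U^a=h_V-h_U$ has positive weight and degree $\mu=d(a-s)>0$. Hence $1\le\mu'<a$. Since $d$ is a power of $p$,
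$$a-s\in\{jp^i:1\le j<a,\ j,i\in\mathbb Z\}\cap[\tfrac12,a].$$
This set is finite.

*Case 2: $s>a-\frac12$.* We may assume $s\ne a$. Write $x^a+h=\sum c_\mu x^\mu$. By (2), $V^\mu-U^\mu$ has degree $-d\lambda_\mu(s)$. Every exponent $\mu$ of $h$ has $a-\mu'\ge1$, so
$$\lambda_\mu(s)=\pi(\mu)(s-\mu')\ge\tfrac12w(x^\mu)>0. \tag{6}$$
Consequently
$$D=\sum_\mu c_\mu(V^\mu-U^\mu)$$
converges in $\mathcal P$. Its image in $\mathcal H$ is
$$(h_V+h\circ V)-(h_U+h\circ U)=A(h)-A(h)=0.$$
So $D$ is constant.

The minimum of $\lambda_\mu(s)$ over the exponents of $x^a+h$ is nonzero, by (6) and because $\lambda_a(s)=s-a\ne0$. If it were attained only once, $D$ would be nonconstant. It is therefore attained at least twice.

Any minimizing exponent satisfies $\lambda_\mu(s)\le s-a\le N$, hence $w(x^\mu)\le2N$. Only finitely many exponents of $x^a+h$ satisfy this bound. Thus $s$ is an intersection point of two members of a fixed finite family of distinct affine functions. ∎

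**Proof of Theorem 1, part 4.** Suppose $(F,G)$ is not free. The Green functions agree by Section 2, and $\rho(F)=\rho(G)$ by Proposition 10. Write this number as $a/N$ in lowest terms, so that $p\nmid aN$.

Choose any lifts $\tilde F,\tilde G$. Both have $\rho=a$, and Lemma 6 shows that they do not form a free pair. Hence $\ell_{\tilde F}=\ell_{\tilde G}$. By (5), $(A_{\tilde F},A_{\tilde G})$ is not free.

Conversely, assume the four conditions. By Proposition 8, applied after scaling, $\langle F,G\rangle$ is $c$-sparse for some $c$. All elements of $\langle\tilde F,\tilde G\rangle$ fix the same point of $\mathcal H$. By Proposition 13, the homomorphism $U\mapsto A_U$ has fibres of bounded size on this semigroup. Lemma 6 shows that $(\tilde F,\tilde G)$ is not free, so neither is its image $(F,G)$. This also proves the assertion about fibres. ∎

## 6. Proof of Theorem 3

We use the theorem of Okniński and Salwa [OS]: a finitely generated semigroup of invertible matrices over a field, containing no free pair, generates a virtually nilpotent group. Such a semigroup has polynomial growth [W].

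Let $S$ be a finitely generated semigroup of nonconstant polynomials with no free pair. If all its elements have degree one, it embeds in $\mathrm{GL}_2(K)$ and we are done.

Otherwise choose $F\in S$ of degree at least two, and conjugate so that it is monic. For each $U\in S$, the pair $(F,U\circ F)$ is not free. So $g_{U\circ F}=g_F$, which gives
$$g_F\circ U\circ F=(\deg U)\,g_F\circ F.$$
Since $F$ is surjective, $g_F\circ U=(\deg U)g_F$. By Proposition 8, we may assume that $S\subset\mathbb F_q[X]$.

If $S$ has $r$ generators, words of length at most $k$ have at most $(k+1)^r$ different degrees. So a uniform bound on the number of elements of each degree implies polynomial growth. There are three cases.

*Case 1: every element has $\rho=\infty$.* Every element has the form $\alpha X^d+\beta$. There are at most $q^2$ of each degree.

*Case 2: some $F\in S$ has type M.* For every $U\in S$, the polynomial $U\circ F$ has type M, and $\varphi_{U\circ F}=\varphi_F$. Lemma 11 bounds the number of these polynomials of each degree. As $U\mapsto U\circ F$ is injective, the same bound holds for $S$.

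*Case 3: no element has type M, but some $F\in S$ has type A.* Write $\rho(F)=a/N$ in lowest terms. By Proposition 10, every element of $S$ has $\rho\ge a/N$.

Choose a lift of each generator, and let $\tilde S\subset\mathcal L_a$ be the semigroup these lifts generate. It is defined over a finite field $\mathbb F_{p^f}$ and maps onto $S$. By Lemma 6 it has no free pair. Choose a lift $\tilde F\in\tilde S$ of $F$.

For $U\in\tilde S$, we have $\rho(U\circ\tilde F)=a$, and therefore $\ell_{U\circ\tilde F}=\ell_{\tilde F}$. Since $S$ is $q$-sparse, Proposition 13 shows that $U\mapsto A_U$ has fibres of bounded size on $\tilde S\circ\tilde F$. By (5) and right cancellation, the same holds on $\tilde S$.

The image of $\tilde S$ is finitely generated and has no free pair. It consists of nonzero elements of the ring $\mathbb F_{p^f}\{\tau\}$ of additive polynomials, where $\tau=X^p$. This ring has no zero divisors, and is free of rank $f^2$ over its central subring $\mathbb F_p[\tau^f]$. Left multiplication embeds its nonzero elements in $\mathrm{GL}_{f^2}(\mathbb F_p(\tau^f))$.

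By [OS], the image has polynomial growth. Hence so do $\tilde S$ and $S$. ∎

## 7. Proof of Theorem 2

In cases (i) and (ii), $\langle F,G\rangle$ has boundedly many elements of each degree. In case (iii), every element of $\langle F,G^{\circ j}\rangle$ has the form $\zeta^kF^{\circ u}(X^{q^v})$, so that semigroup has the same property. In each case $(F,G)$ is not free.

Conversely, suppose $(F,G)$ is not free. By Theorem 1, $G$ does not have type A, and if it has type I then (iii) holds with $i=0$ and $\zeta=1$. So assume $G$ has type M.

Conjugate so that $F$ is monic with no term of degree $m-1$. Put $\varphi=\varphi_F$. Then
$$\varphi\circ F=\varphi^m,\qquad \varphi\circ G=\gamma\varphi^n, \tag{7}$$
with $\gamma$ a root of unity. Let $K_1$ be the field generated by $\gamma$ and the coefficients of $F$. Since $p\nmid m$, the contraction defining $\varphi$ preserves the closed set $x+x^{-1}K_1[[1/x]]$. So $\varphi$ and its compositional inverse $\varphi^{\circ-1}$ lie in that set. By (7), $G\in K_1[X]$.

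*Step 1: $K_1$ is finite.* Let $\partial$ be a derivation of $K_1$, acting on coefficients. Since $p\mid n$ and $\partial\gamma=0$, equation (7) gives
$$(\partial\varphi)\circ G+\Bigl(\frac{d\varphi}{dx}\circ G\Bigr)\partial G=0.$$
The first summand is zero or has negative degree. The second is zero or has nonnegative degree. So both vanish, and $\partial\varphi=0$. By (7), $\partial F=0$, whence $\partial=0$. A finitely generated field of characteristic $p$ with no nonzero derivation is perfect, and therefore finite.

*Step 2: removing Frobenius.* Choose $j$ so that $K_1\subset\mathbb F_q$, where $q=\pi(n)^j$. Any multiple of $j$ also works. Put $e=(n')^j$. We have $\varphi\circ G^{\circ j}=\zeta\varphi^{eq}$ with $\zeta$ a power of $\gamma$, and $\varphi^q=\varphi(x^q)$. Thus
$$G^{\circ j}(x)=H(x^q),\qquad H=\varphi^{\circ-1}\circ(\zeta\varphi^e).$$
So $H$ is a polynomial, of degree $e\geq2$ prime to $p$. By Theorem 1, $(F,H)$ is not free. By the classification of Jiang and Zieve, either $F$ is conjugate to $X^m$ or $\pm T_m$, or $m$ and $e$ are powers of a common integer.

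*Step 3: the special cases.* The equality $\varphi_F=\varphi_G$ holds in any affine coordinate, by Section 4. If $F=X^m$, then $\varphi_G=x$, and Theorem 1 gives (i).

If $F=\pm T_m$, then $\varphi_F$ is the compositional inverse of $x+1/x$. Hence $G(x+1/x)=\beta x^n+\beta^{-1}x^{-n}$, where $\beta=\operatorname{lc}(G)$. Invariance under $x\mapsto1/x$ forces $\beta=\pm1$, giving (ii).

*Step 4: the remaining case.* Replace $j$ by a multiple so that $e=m^i$. Then $H=L\circ F^{\circ i}$, where
$$L=\varphi^{\circ-1}\circ(\zeta\varphi)=\zeta x+O(x^{-1}).$$
The polynomial $H-\zeta F^{\circ i}$ has no term of nonnegative degree, so it is zero. Hence $L=\zeta x$, that is, $\varphi(\zeta x)=\zeta\varphi(x)$. Equation (7) now gives $F(\zeta X)=\zeta^mF(X)$. This is (iii). ∎

## 8. The Jiang–Zieve relation can fail in type A

Let $p$ be odd, and choose $\theta\in\mathbb F_{p^2}^*$ with $\theta^p=-\theta$. Put
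$$F=\theta X^p+\theta(1-\theta)X,\qquad G=X^p+(1+\theta)X.$$
We compute in the ring $\mathbb F_{p^2}\{\tau\}$, where multiplication is composition, $\tau\theta=-\theta\tau$, and $\mathbb F_p[\tau^2]$ is central. We have
$$FG=\theta(\tau^2+1-\theta^2)+2\theta(1-\theta)\tau.$$
The two summands anticommute and have central squares. So $(FG)^2$ is central. Cancelling $F$ in $F(GF)^2=(FG)^2F=F(FG)^2$ gives the relation
$$F\circ G\circ F\circ G=G\circ F\circ G\circ F.$$

Now write $G=1+I$ and $F=-\theta^2+J$, where $I=\tau+\theta$ and $J=\theta(\tau+1)$. Both $I$ and $J$ have central squares and are transcendental over $\mathbb F_p$. For $s\geq 1$ we can write $G^s=\alpha+\beta I$ with $\alpha,\beta$ central, and
$$2\beta I=(1+I)^s-(1-I)^s\ne0.$$
Similarly, for $r\geq1$ we have $F^r=\alpha_1+\beta_1J$ with central coefficients and $\beta_1\ne0$. Therefore
$$F^rG^s-G^sF^r=\beta\beta_1(FG-GF)\ne0,$$
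since $FG$ and $GF$ have leading coefficients $\theta$ and $-\theta$.

So $(F,G)$ is not free, but no iterate of $F$ commutes with an iterate of $G$. By cancellation, relation (c) fails for both $(F,G)$ and $(G,F)$.

## References

[B] A. Beaumont, *A uniform Tits alternative for endomorphisms of the projective line*, arXiv:2504.14263.

[BHPT] J. P. Bell, K. Huang, W. Peng and T. J. Tucker, *A Tits alternative for endomorphisms of the projective line*, J. Eur. Math. Soc. 26 (2024), 4903–4922. Preprint version: *A Tits alternative for rational functions*, arXiv:2103.09994.

[H] W. Hindes, *Free semigroups of power series*, arXiv:2609.31582.

[JZ] Z. Jiang and M. E. Zieve, *Functional equations in polynomials*, arXiv:2008.09554.

[OS] J. Okniński and A. Salwa, *Generalised Tits alternative for linear semigroups*, J. Pure Appl. Algebra 103 (1995), 211–220.

[S] *Semigroups of homotheties, monomials, and polynomials under composition*, arXiv:2612.06467.

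[W] J. A. Wolf, *Growth of finitely generated solvable groups and curvature of Riemannian manifolds*, J. Differential Geom. 2 (1968), 421–446.
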